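# MULTIPLE WEAK BOSON PRODUCTION FROM THE SYMMETRY BREAKING SECTOR AT ARBITRARY MULTIPLICITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the scattering of two longitudinal weak bosons into $n$ weak or Higgs bosons in a general symmetry breaking sector. We work at tree level with two-derivative interactions and keep every diagram. We obtain 1) an exact formula for the amplitude averaged over phase space, for all $n$ and to all orders in the curvature of field space, and 2) the large-$n$ law of the cross section for identical final bosons. Outside an explicit exceptional class this law has a Poisson tail with mean $s/(4\pi v_*)^2$, where $v_*$ is the distance to the nearest complex singularity of the curvature. The averaged amplitude for $W_L^+W_L^-\to nZ_L$ is given in closed form for a family of models joining the Higgsless chiral theory to the standard model.

## 1. Introduction

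If electroweak symmetry is broken by anything other than a weakly coupled Higgs doublet, the scattering of longitudinal weak bosons may grow with energy and become inelastic. Morris, Peccei and Rosenfeld$^{1,2}$ estimated the resulting multi-$w$ signal, where $w=w^\pm,z$ are the equivalent Goldstone bosons, by rescaling pion data. They took a constant cross section of about 1 nb above 2 TeV and divided it among multiplicities with a Poisson law. This was an ansatz, adopted for want of a calculation. To our knowledge the complete energy-growing amplitudes have since been evaluated only for a few final bosons, and the results at general multiplicity leave out the exchange diagrams.

In this paper we calculate the multiplicity dependence. We find that 1) the phase-space average of the sum of all tree diagrams is an explicit polynomial in the Taylor coefficients of the curvature, and 2) a Poisson tail, with a mean fixed by the geometry, follows whenever the curvature has a generic singularity. We also show that no two-derivative theory with an analytic metric has a tail heavier than Poisson.

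Our statements concern the massless tree amplitudes. By the equivalence theorem$^3$ these are the leading terms for longitudinal bosons with energies well above $M_W$ and $M_H$ and below any new resonance. We do not treat the resonance region, nor the nonperturbative gauge sector also considered in Ref. 1.

Sect. 2 fixes the notation and reviews earlier calculations. In sect. 3 we sum the diagrams, and in sect. 4 we derive the multiplicity law. Sect. 5 applies both to multiple $Z$ production, and sect. 6 is a summary.

## 2. Conventional Perturbative Results

We consider $N$ scalar fields with

$${\cal L}=\tfrac12\, g_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j ,\tag{1}$$

where the metric is analytic near the vacuum. The main example is the Higgs effective theory with custodial symmetry,

$${\cal L}=\tfrac12(\partial h)^2+\tfrac12 v^2F(h)^2(\partial\hat n)^2,\qquad \hat n\in S^3,\quad F(0)=1,\quad v=246~{\rm GeV}.\tag{2}$$

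The standard model has $F=1+h/v$, while $F=1$ is the low-energy limit of the pion-like sector of Refs. 1 and 2. The sectional curvatures$^4$ of the $hw$ and $ww$ planes are

$$K_h=-\frac{F''}{F},\qquad K_\pi=\frac{1-v^2F'^2}{v^2F^2}.\tag{3}$$

Let $\langle\cdots\rangle$ denote the average over massless $n$-body phase space. Its volume is $\mu^{n-2}/[8\pi(n-1)!(n-2)!]$, with $\mu=s/16\pi^2$. The cross section for $n$ identical bosons is therefore

$$\sigma_n=\frac{16\pi^3}{s}\,\frac{\mu^n}{(n-1)\,n!}\left\langle\left|\frac{M_n}{(n-2)!\,s}\right|^2\right\rangle .\tag{4}$$

Dicus and He$^5$ computed $2\to4$ Goldstone scattering for $F=1$ and used power counting at higher multiplicity. Delgado *et al.*$^6$ obtained $ww\to nh$ for general $F$ and $n\le4$, with the four-body integrals done numerically. Growth with $n$ caused by the Higgs potential was studied in Refs. 7–9.

The closest work is that of Cohen, Craig, Lu and Sutherland$^{10}$. They argued that multiple Higgs production violates unitarity near $4\pi v_*$, where $v_*$ is the radius of convergence of the curvature. Their $n$-point amplitudes are computed up to terms quadratic in the curvature and up to factorizable diagrams. These omitted terms carry the same power of $s$ as those retained. We will see that they can even cancel them in the average.

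## 3. Can All the Diagrams Be Summed?

Let a pair with momenta $p_1,p_2$ produce $n$ bosons with momenta $q_1,\dots,q_n$, all with the same unit flavor vector $e$. Let $\gamma(x)$ be the geodesic leaving the vacuum in the direction $e$, with $x$ the arc length. Write the Jacobi equation along $\gamma$, in a parallel frame, as $y''+K(x)y=0$, and expand

$$x^2K(x)=\sum_{j\ge2}u_jx^j .\tag{5}$$

In general $K$ is a matrix acting on the incoming flavors. For $w^+w^-$ in the theory of Eq. 2, with $e=h$ or $z$, symmetry reduces it to a number:

$$K=K_h\quad(e=h),\qquad\qquad K=(1-F^{-2})K_h+F^{-2}K_\pi\quad(e=z).\tag{6}$$

In the first case $h=x$. In the second, $h(x)$ solves $h''=F'/F^3$ with $h(0)=h'(0)=0$. Hence $h'^2=1-F^{-2}$, and the two weights in Eq. 6 are the squared components of the tangent vector.

**Result 1.** *For every $n\ge2$ the complete tree amplitude satisfies*

$$\langle M_n\rangle=(n-2)!\;s\;a_n,\qquad a_n=\sum_{r\ge1}\ \sum_{\substack{j_1+\dots+j_r=n\\ j_l\ge2}}\ \frac{u_{j_r}\cdots u_{j_1}}{\prod_{l=1}^{r-1}k_l(n-k_l)},\tag{7}$$

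*where $k_l=j_1+\dots+j_l$. At every point of phase space,*

$$|M_n|\le s\;n!\;[x^n]\exp\Big(\sum_{j\ge2}\frac{|u_j|\,x^j}{j(j-1)}\Big).\tag{8}$$

Here $[x^n]$ extracts a Taylor coefficient, and $|\cdot|$ is the operator norm when $K$ is a matrix.

We first list the diagrams. On-shell amplitudes do not depend on the field coordinates, so we use Fermi coordinates$^{11}$ $(x,y^a)$ around $\gamma$. These were applied to the Higgs sector in Ref. 12. They give

$${\cal L}=\tfrac12(\partial x)^2+\tfrac12(\partial y)^2-\tfrac12\,y^TK(x)\,y\,(\partial x)^2+{\cal O}(y^3).\tag{9}$$

Every vertex has at least two $y$ legs. The amplitude thus vanishes unless both incoming particles are $y$'s. The $y$ lines then form a forest with two ends, that is, a single path through all the vertices. An internal $x$ line would close a loop, so every $x$ line is external.

For a set $J$ of final particles put

$$P_J=\sum_{i\in J}q_i,\qquad s_J=P_J^2,\qquad D_J=-(p_1-P_J)^2 .$$

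A vertex emitting a set $J$ of $j$ particles equals $i(j-2)!\,u_js_J$, and a propagator equals $-i/D$. Consequently

$$M_n=\sum_{(J_1,\dots,J_r)}\Big[\prod_l(j_l-2)!\Big]u_{j_r}\cdots u_{j_1}\;{\cal W},\qquad {\cal W}=\frac{\prod_{l=1}^rs_{J_l}}{\prod_{l=1}^{r-1}D_{I_l}} .\tag{10}$$

The sum runs over ordered partitions of the final particles into blocks of sizes $j_l\ge2$, and $I_l=J_1\cup\dots\cup J_l$.

Next we show that ${\cal W}$ factorizes into independent random variables. Write $q_i=\alpha_ip_1+\beta_ip_2+q_{i\perp}$, and regard $\zeta_i=q_{i\perp}/\sqrt{\beta_i}$ as a complex number. The mass shell gives $|\zeta_i|^2=s\alpha_i$, and $d^3q_i/q_i^0=d\beta_i\,d^2\zeta_i$. Momentum conservation reads

$$\sum_i\beta_i=1,\qquad\sum_i\sqrt{\beta_i}\,\zeta_i=0,\qquad\sum_i|\zeta_i|^2=s .\tag{11}$$

Since $(\sqrt{\beta_i})$ is a unit vector, the middle constraint has unit Jacobian. So $\beta$ is uniform on the simplex. Given $\beta$, the vector $\zeta$ is uniform on a sphere in the space $V$ defined by the middle constraint, which has complex dimension $n-1$. This description of phase space as a simplex times a sphere appears in the work of Larkoski and Melia$^{13}$.

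For nonempty $J$ let $V_J\subset V$ consist of the vectors supported on $J$. It has dimension $|J|-1$. Put $\beta_J=\sum_{i\in J}\beta_i$. The projection of $\zeta$ on $V_J$ has squared length

$$X_J=\sum_{i\in J}|\zeta_i|^2-\frac1{\beta_J}\Big|\sum_{i\in J}\sqrt{\beta_i}\,\zeta_i\Big|^2 .$$

Let $R_J=s-X_J$ be the squared length of the projection on $V_J^\perp$, and set $V_\emptyset=0$, $R_\emptyset=s$. Substituting the decomposition of the $q_i$ gives

$$s_J=\beta_JX_J,\qquad D_J=s\beta_J-s_J=\beta_JR_J .\tag{12}$$

With $I_0=\emptyset$ and $\beta_{I_r}=1$ we obtain

$${\cal W}=s\prod_{l=1}^r\frac{\beta_{J_l}}{\beta_{I_l}}\cdot\frac{X_{J_l}}{R_{I_{l-1}}} .\tag{13}$$

The spaces $U_l=V_{I_l}^\perp$ decrease with $l$. Their dimensions are $d_0=n-1$ and $d_l=n-k_l$. Moreover $V_{J_l}$ lies in $U_{l-1}$ and is orthogonal to $U_l$. In particular every ratio in Eq. 13 lies between 0 and 1.

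The ratios are scale invariant, so we may replace $\zeta$ by a standard complex Gaussian vector in $V$. Then $X_{J_l}/R_{I_{l-1}}$ is a beta variable with mean $(j_l-1)/d_{l-1}$.

These variables are independent. Those with index greater than $l$ depend only on the direction of the projection of $\zeta$ on $U_l$. The others depend only on its length and on the component orthogonal to $U_l$. For a Gaussian vector these data are independent. The joint law does not involve $\beta$.

In the same way, write the $\beta_i$ as independent exponential variables divided by their sum. The proportions within $I_l$ are independent of their total and of the variables outside $I_l$. The ratios $\beta_{J_l}/\beta_{I_l}$ are therefore independent beta variables with means $j_l/k_l$. Multiplying all the means gives

$$\langle{\cal W}\rangle=\frac{s\prod_{l=1}^rj_l(j_l-1)}{n(n-1)\prod_{l=1}^{r-1}k_l(n-k_l)} .\tag{14}$$

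There are $n!/\prod j_l!$ ordered partitions with given block sizes, and Eq. 7 follows.

For Eq. 8, bound each $X/R$ by one. For fixed blocks, $\prod_l\beta_{J_l}/\beta_{I_l}$ is the probability of drawing them in the order $J_r,\dots,J_1$, without replacement and with weights $\beta_J$. Its sum over orderings is one. What remains is the sum of $s\prod_l(j_l-2)!\,|u_{j_l}|$ over unordered partitions, which equals the right side of Eq. 8 by the exponential formula. This completes the derivation.

We record one further bound. The beta variable with parameters $(p,q-p)$ has second moment $p(p+1)/q(q+1)\le(1+1/p)(p/q)^2$. Hence

$$\langle{\cal W}^2\rangle\le\langle{\cal W}\rangle^2\prod_l\frac{j_l+1}{j_l-1} .\tag{15}$$

Result 1 also covers mixed final states. The averaged amplitude is a symmetric tensor in the final flavors, so it is determined by its contractions with $e^{\otimes n}$. Polarizing Eq. 7 in $e$ gives the average for any combination of $w^\pm$, $z$ and $h$.

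There is an independent check at $n=4$, where Eq. 10 reproduces the amplitude of Ref. 6. The kinematic function $B$ of that paper is $-1/(4s)$ times the sum of the six weights ${\cal W}$ with $j_1=j_2=2$. Each has mean $s/12$, so $\langle B\rangle=-1/8$. The numerical integration reported there gave $-0.124984(10)$.

## 4. A Poisson Multiplicity Distribution?

We now take $K$ to be a number, as in Eq. 6. Since $\langle|M_n|^2\rangle\ge|\langle M_n\rangle|^2$, Eq. 7 gives at each multiplicity

$$\sigma_n\ \ge\ \sigma_n^{(0)}\equiv\frac{16\pi^3}{s}\,\frac{\mu^n|a_n|^2}{(n-1)\,n!} .\tag{16}$$

A constant final wave function has zero angular momentum, so $\sigma_n^{(0)}$ also bounds the $s$-wave cross section from below.

The terms in $a_n$ can have either sign, and we must find out when they cancel. Call a singularity $x_0$ of $K$ a *soliton pole* if, for some positive integer $m$,

$$K(x)+\frac{2m\,x_0}{x\,(x-x_0)^2}\quad\hbox{is analytic at }x_0 .\tag{17}$$

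Branch points, simple poles and all other double poles are not of this type. Let $v_*$ be the radius of convergence of $K$. Let $\tilde v\ge v_*$ be the radius of the largest disc about the origin in which $K$ continues meromorphically with soliton poles only.

**Result 2.** *The complete tree cross sections obey*

$$\frac{s}{(4\pi\tilde v)^2}\ \le\ \limsup_{n\to\infty}\,(n!\,\sigma_n)^{1/n}\ \le\ \frac{s}{(4\pi v_*)^2} .\tag{18}$$

*The two bounds coincide unless every singularity on the circle $|x|=v_*$ is a soliton pole.*

For a Poisson distribution the middle expression is the mean, and this is the sense in which we speak of a Poisson tail. Equivalently, when the bounds coincide, $s\sum_n\sigma_n$ is an entire function of $s$ of exponential type exactly $(4\pi v_*)^{-2}$.

The upper bound follows from Eqs. 4 and 8, because the exponential in Eq. 8 is analytic for $|x|<v_*$.

For the lower bound we express $K$ in terms of the $a_n$. These numbers turn out to be the spectral data of a Schrödinger operator whose potential is a one-sided series of exponentials. That inverse problem is classical$^{14,15}$, and the determinant below has the multisoliton form of Kay and Moses$^{16}$. We claim no novelty for the inversion, but derive it in the form we need.

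Let $\theta=x\,d/dx$, and let $\psi(\nu,x)=\sum_kb_k(\nu)x^k$, with $b_0=1$, solve

$$\theta(\theta+2\nu)\psi+x^2K\psi=0 .\tag{19}$$

Iterating the recursion for the coefficients gives

$$b_k(\nu)=\sum_{r\ge1}\ \sum_{j_1+\dots+j_r=k}\ \prod_{l=1}^r\frac{-u_{j_l}}{k_l(k_l+2\nu)} .$$

For $k\ge1$ this rational function vanishes at infinity and has at most simple poles, at $2\nu=-n$ with $2\le n\le k$. The pole comes from terms in which some $k_l=n$. The factors up to that point sum to $-a_n/[n(n+2\nu)]$, and the later ones to $b_{k-n}(n/2)$. Partial fractions then give

$$b_k(\nu)=-\sum_{n=2}^k\frac{a_n\,b_{k-n}(n/2)}{n(n+2\nu)} .\tag{20}$$

For indices $l,n\ge2$ define

$$\psi_l=\psi(l/2,x),\qquad C_{ln}=\frac1{l+n},\qquad A={\rm diag}\Big(\frac{a_nx^n}{n}\Big),\qquad E={\rm diag}(n),$$

and let $\mathbf 1$ be the vector of ones. We work with formal power series, so only finitely many indices enter at each order in $x$. Setting $\nu=l/2$ in Eq. 20, and comparing its $1/\nu$ terms at large $\nu$, gives respectively

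$$(1+CA)\,\psi=\mathbf 1,\qquad\qquad\sum_k\frac{u_kx^k}{k}=\mathbf 1^TA\,\psi .$$

Put $\tau=\det(1+CA)$. Using $\theta A=AE$, cyclicity of the trace and $EC+CE=\mathbf 1\mathbf 1^T$, we find

$$2\,\theta\ln\tau={\rm tr}\big[(1+CA)^{-1}(EC+CE)A\big]=\mathbf 1^TA\,\psi .$$

Apply $\theta$ once more, and expand $\tau$ in principal minors with Cauchy's determinant formula:

$$x^2K(x)=2\,\theta^2\ln\tau(x),\qquad\tau(x)=\sum_S\ \prod_{n\in S}\frac{a_nx^n}{2n^2}\prod_{\substack{l,n\in S\\ l<n}}\Big(\frac{n-l}{n+l}\Big)^2 .\tag{21}$$

Here $S$ runs over the finite subsets of $\{2,3,\dots\}$. The averaged production amplitudes thus reconstruct the curvature along $\gamma$.

Let $R$ be the radius of convergence of $\sum a_nx^n$. The series for $\tau$ is dominated by $\prod_n(1+|a_nx^n|/2n^2)$, so $\tau$ is analytic for $|x|<R$, with $\tau(0)=1$. Eq. 21 continues $K$ to this disc. Its only singularities there are the zeros of $\tau$, and a zero of order $m$ gives exactly Eq. 17. Hence $R\le\tilde v$, and Eq. 16 yields the lower bound in Eq. 18.

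Could final states of mixed flavor have a heavier tail? They cannot change its form.

**Result 3.** *For any metric analytic at the vacuum, the cross section summed over all final flavors satisfies $\limsup_n(n!\,\sigma_n^{\rm all})^{1/n}\le c\,s$, with $c$ depending only on the metric.*

Choose coordinates with $g_{ij}(0)=\delta_{ij}$. By Cauchy's estimates the $m$th derivatives of $g_{ij}$ at the vacuum are bounded by $c_0\,m!\,\Lambda^{-m}$ for some $c_0$ and $\Lambda$. A vertex with $d$ legs is then at most $\frac12c_0\,d!\,\Lambda^{2-d}$ times the largest absolute scalar product of two of its momenta.

In a tree diagram, follow the path from $p_1$ to $p_2$, and let $J_1,\dots,J_r$ be the sets of final particles attached to its successive vertices. At a vertex off the path, with downstream set $J$, all scalar products are at most $s_J$. This factor is cancelled by the propagator feeding that vertex.

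At the $l$th vertex on the path put $Y_l=\beta_{I_l}R_{I_{l-1}}$. Eq. 12 shows that $s_J\le Y_l$ for $J\subset J_l$, and $D_I\le Y_l$ for $I_{l-1}\subset I\subset I_l$. Twice any scalar product at this vertex is a signed sum of three such invariants, so the product is at most $\frac32Y_l$. Finally,

$$\prod_{l=1}^rY_l=s\prod_{l=1}^{r-1}D_{I_l}.$$

Including the sum over internal flavors, each diagram is therefore bounded by $s$ times a factor $Nc_0\,d!\,\Lambda^{2-d}$ per vertex. The sum of these weights over trees is $(n+1)!\,[\eta^{n+1}]\varphi$, where

$$\varphi=\eta+Nc_0\sum_{d\ge3}d\,\Lambda^{2-d}\varphi^{d-1}.$$

By the implicit function theorem $\varphi(\eta)$ is analytic at the origin. Thus $|M_n|\le c_1\,s\,(n+1)!\,\Lambda_1^{-n}$ for some $c_1$ and $\Lambda_1$. Inserting this in Eq. 4 and summing over the $N^n$ flavor assignments gives Result 3.

## 5. Multiple $Z$ Production as a Signal?

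Consider $F=1+\kappa h/v$ with $\kappa\ge0$, so that $\kappa$ is the $hWW$ coupling in units of its standard value. Here $K_h=0$ and all amplitudes $w^+w^-\to nh$ vanish. Along the $z$ geodesic, however, $F^2=1+\kappa^2x^2/v^2$, and

$$K(x)=\frac{1-\kappa^2}{v^2\,(1+\kappa^2x^2/v^2)^2} .\tag{22}$$

For $\kappa>0$ put $f=v/\kappa$, $\delta=\kappa^{-2}-1$ and $t=x^2/(f^2+x^2)$. Eq. 19 becomes

$$t(1-t)\psi_{tt}+(1+\nu-2t)\psi_t+\tfrac14\delta\,\psi=0 .$$

The coefficient of $t^r$ in its solution is $\prod_{i=0}^{r-1}[i(i+1)-\delta/4]\big/[r!\,(1+\nu)_r]$. The pole at $\nu=-r$ first appears at order $x^{2r}$, where by Eq. 20 it must equal $-a_{2r}/[4r(\nu+r)]$. Comparing residues gives

$$a_{2r}=(-1)^{r-1}\,\frac{r\,\delta}{f^{2r}}\prod_{i=1}^{r-1}\Big(1-\frac{\delta}{4i(i+1)}\Big).\tag{23}$$

Odd multiplicities vanish. In terms of the amplitude,

$$\big\langle M(w^+w^-\to2r\,z)\big\rangle=\frac{s}{v^{2r}}\,\frac1{4^{r-1}}\binom{2r-2}{r-1}\prod_{i=0}^{r-1}\big[1-(2i+1)^2\kappa^2\big].\tag{24}$$

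Both sides are polynomials in $\kappa$, so this holds at $\kappa=0$ too. It reduces to the familiar $(1-\kappa^2)s/v^2$ for $r=1$, and vanishes for every $r$ in the standard model. Three other cases are of interest.

1) For $\kappa=0$, the pion-like sector, the averages are $s/v^n$ times $1,\frac12,\frac38,\frac5{16},\dots$. All diagrams are positive, so Eq. 15 and the triangle inequality give $\sigma_n^{(0)}\le\sigma_n\le3^{n/2}\sigma_n^{(0)}$. Up to exponential factors, $\sigma_n$ falls like $(n!)^{-3}$. Below its resonances this theory has a multi-$z$ distribution much narrower than Poisson.

2) For $1/\kappa=3,5,\dots$ all but finitely many averages vanish. The prefactor in Eq. 23 is the term linear in the curvature, and the exchange diagrams cancel it completely. The singularities at $x=\pm if$ are then soliton poles, so the exception in our argument does occur. The mechanism resembles Voloshin's nullification of threshold amplitudes$^{17}$.

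3) For every other $\kappa>0$ with $\kappa\ne1$, the product in Eq. 23 has a nonzero limit. The tail is Poisson with mean

$$\bar n=\frac{\kappa^2s}{(4\pi v)^2},\tag{25}$$

which does not tend to zero as $\kappa\to1$. Only the normalization does.

In the last case, with $0<\delta<4$, the product is at least $1-\delta/4$. Summing Eq. 16 over even $n$ gives

$$\sum_n\sigma_n^{(0)}\ \ge\ \frac{4\pi^3}{s}\,\delta^2\Big(1-\frac\delta4\Big)^2\,\bar n\sinh\bar n .\tag{26}$$

Unitarity limits the inelastic $s$ wave to $4\pi/s$. For $\kappa=0.99$ the tree amplitudes exceed this limit by $\bar n\simeq4.7$, that is, by $\sqrt s\simeq6.8$ TeV. The $ZZ$ channel alone would reach it at 10.4 TeV. That summing over multiplicities makes such bounds only logarithmically sensitive to the coupling was pointed out in Refs. 7 and 10. Eq. 26 establishes it here with all diagrams included.

The same signal occurs much more generally. Suppose that $F$ is analytic on $[h_0,0]$, with $F(h_0)=0$ and $vF'>1/3$ throughout. The point $h_0$ is where electroweak symmetry would be restored. The metric is analytic there, in the components of a Higgs doublet, precisely when $F$ is odd about $h_0$ and $vF'(h_0)=1$. This is the geometric test$^{4,18}$ for a linearly realized symmetry.

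**Result 4.** *If that test fails, the cross sections for $w^+w^-\to nz$ satisfy*

$$\limsup_{n\to\infty}\,(n!\,\sigma_n)^{1/n}\ge\frac{s}{(4\pi L)^2},\qquad L=\int_{h_0}^0\frac{F\,dh}{\sqrt{1-F^2}}\le\frac{v}{\min(vF')} .\tag{27}$$

To see this, continue the $z$ geodesic to $x=i\ell$. Then $(dh/d\ell)^2=F^{-2}-1$, and $h$ decreases from 0 to $h_0$ as $\ell$ runs from 0 to $L$. The bound on $L$ follows by using $F$ as the integration variable. Put $\rho=h-h_0$ and $\kappa_0=vF'(h_0)$, so that $L-\ell\simeq\kappa_0\rho^2/2v$ near the end point.

If $\kappa_0\ne1$, Eq. 6 gives

$$K\simeq-\frac{\kappa_0^{-2}-1}{4(x-iL)^2}.$$

A soliton pole would need $\kappa_0^{-2}=1+8m\ge9$, which our assumption excludes.

If $\kappa_0=1$, let $b\rho^{2k}$ with $b\ne0$ and $k\ge1$ be the lowest even term of $F$. The odd part of $F$ alone would make $K$ analytic and even in $\rho$, and hence analytic in $L-\ell$. The even term adds $-2k(2k-1)bv\rho^{2k-3}$ to $K_h$ and $-4kbv\rho^{2k-3}$ to $K_\pi$, at leading order. It therefore adds

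$$2k(2k-3)\,b\,v^3\rho^{2k-5}$$

to $K$, and this never vanishes. It also changes the relation between $\rho$ and $\sqrt{L-\ell}$ at relative order $\rho^{2k-1}$, which affects $K$ only at higher order. So $K$ has a square-root branch point at $x=iL$.

In both cases $\tilde v\le L$, and Result 2 gives Eq. 27.

## 6. Summary

We have summed the tree diagrams for the production of any number of bosons from a general two-derivative symmetry breaking sector. Each diagram for identical final bosons is a product of independent beta variables on phase space. This gives the exact average in Eq. 7, a lower bound on the cross section at every multiplicity, and a pointwise upper bound.

For a generic singular curvature the two bounds have the same exponential rate. A Poisson law, assumed in Refs. 1 and 2, then emerges as the tail of the distribution, with the calculable mean $s/(4\pi v_*)^2$. The growth argued in Ref. 10 thereby holds to all orders in the curvature, apart from the case of soliton poles. Under the assumptions of Result 4, multiple $Z_L$ production has such a tail whenever the symmetric point is singular, even if multiple Higgs production vanishes.

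We have not determined the rate when the nearest singularities are all soliton poles, and for the sum over all flavors we have only bounds. Boson masses, loops and higher-derivative terms are omitted throughout. At a given energy the formulas therefore apply only to $n\ll\sqrt s/M_W$ and below the scale of new dynamics.
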